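\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\aA}{{}_{\mathcal A}}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathbf U}
\newcommand{\UUi}{\mathbf U^\imath}
\newcommand{\UUdot}{\dot{\mathbf U}}
\newcommand{\ipsi}{\psi_\imath}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
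\newcommand{\cp}{\mathsf{cap}}
\newcommand{\cu}{\mathsf{cup}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Nonclassical $\imath$canonical bases and spin link homology]
{Nonclassical $\imath$canonical bases\\ and spin link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spin link homology of Bodish, Elias and Rose categorifies the spin-colored $\so_{2n+1}$ link polynomial for every $n$; this was known for $n\le 3$. We also prove their conjecture that the underlying equivariant Grothendieck ring is $\End_{U_q(\so_{2n+1})}(S^{\otimes m})$; this was known for $m=2$. These rings are quotients of an $\imath$quantum group $\UUi$ with parameter $-q^2$. For $\UUi$ of any split type ADE, we use the nonclassical $\imath$-divided powers to construct $\imath$-canonical bases of nonclassical modules, together with a compatible basis of $\UUi$.
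\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The split $\imath$quantum group $\UUi$ is a coideal subalgebra of a quantum group $\UU$, and it quantizes the fixed points of the Chevalley involution \cite{Le99,Ko14}. For $\fsl_m$ it is the nonstandard deformation of $U(\so_m)$, whose finite-dimensional simple modules were classified by N.~Iorgov and A.~Klimyk \cite{IK05}. They fall into two series. The \emph{classical} modules deform $\so_m$-modules, while the \emph{nonclassical} ones have no classical limit. H.~Wenzl \cite{We20} showed that the nonclassical series, at the parameter $-q^2$, controls the commutant of $U_q(\so_{2n+1})$ on tensor powers of the spin module $S$.

The same commutant appears in link homology. E.~Bodish, B.~Elias and D.~Rose \cite{BER24} found an involution $\tau$ on the $\Lambda^n$-colored $\fsl_{2n}$ Khovanov--Rozansky homology, and proved that its eigenspaces are link invariants. This is \emph{spin link homology}. It comes from an involution of a monoidal category $\mathcal B_m$ of foams on $m$ strands. Their work leads to the following three conjectures.
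\begin{enumerate}
\item[(I)] The graded Euler characteristic of spin link homology, weighted by $\tau$, is the spin-colored $\so_{2n+1}$ link polynomial.
\item[(II)] Over $\C(q)$, the equivariant Grothendieck ring of $\mathcal B_m$ is $\End_{U_q(\so_{2n+1})}(S^{\otimes m})$.
\item[(III)] The tensor products of $\UU$-modules with the one-dimensional nonclassical module $\NN$ have $\imath$-canonical bases, and a nonclassical form of $\UUi$ has a basis compatible with them.
\end{enumerate}
In \cite{BER24}, (I) is proved for $n\le3$ and (II) for $m=2$. The sequel \cite{BER26} gives a web presentation in type $B$. It records the general cases of (I) and (II) as conjectural, and proposes (III) as part of a conjectural extension of the theory of $\imath$quantum groups to nonclassical modules. In this article we prove (I), (II) and (III).

\subsection{Nonclassical $\imath$-divided powers and canonical bases}
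H.~Bao and W.~Wang constructed $\imath$-canonical bases on restrictions of based $\UU$-modules \cite{BW18a,BW18b,BW21}. Their theorems do not apply to $\NN\otimes M$, where the generators $B_i$ act with the denominator $q+q^{-1}$.

We follow the method of \cite{BW21}, in the form in which C.~Chung \cite{Ch21} adapted it to quantum covering groups. One looks for bar-invariant polynomials in $B_i$ which act integrally and have leading term $F_i^{(k)}$. They generate the integral form of a module from its highest weight vector, and this forces the quasi-$K$-matrix to act integrally. In \cite{Ch21} these polynomials are the $\imath^\pi$-divided powers, which carry a sign $\pi$. Here they are the signed divided powers $X_i^{(k)}$ of \cite{BER24}, whose integrality we deduce from an identity of $2\times2$ matrices. This gives (III) in all types ADE (Theorems~\ref{thm:CBmod} and \ref{thm:CBalg}). As in H.~Watanabe's work on classical modules \cite{Wa23}, compatibility of the bases is reduced to an estimate at $q=\infty$ for one linear functional.

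\subsection{Spin link homology}
The leading terms of the $X_i^{(k)}$ are used twice more. They show that $A_m^n=\UUi/(X_i^{(n+1)})$ is finite-dimensional, which leads to its identification with $\End(S^{\otimes m})$. Read modulo $2$, they show that the $X_i^{(k)}$ generate the equivariant Grothendieck ring over $\Q(q)$.

The remaining difficulty in (I) is to compute the trace of $\tau$ on morphism spaces for arbitrary $m$ and $n$. We avoid this computation by classifying the Markov traces on the tower $(A_m^n)_{m\ge1}$. Up to rescaling there are exactly $n+1$ of them, namely the quantum traces for $\so_{2r+1}$ with $0\le r\le n$ (Corollary~\ref{cor:markov}). The topological invariance of spin link homology then determines its Euler characteristic, which proves (I) (Theorem~\ref{thm:link}). Nondegeneracy of the quantum trace gives (II) (Theorem~\ref{thm:K0}).

\subsection{Organization}
Section~\ref{sec:QG} recalls what we need about canonical bases. In section~\ref{sec:Ui} we study the nonclassical $\imath$-divided powers, and in section~\ref{sec:int} we prove integrality of the quasi-$K$-matrix. The $\imath$-canonical bases are constructed in section~\ref{sec:CB}. Markov traces are classified in section~\ref{sec:markov}. Section~\ref{sec:K0} lists the results on foams that we quote, and maps $A_m^n$ onto the equivariant Grothendieck ring. We prove (I) and (II) in section~\ref{sec:link}.

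\medskip\noindent
{\bf Remark on notation.}
Throughout, $q$ is an indeterminate, $\A=\Z[q,q^{-1}]$, and
\[
v=-q^2 .
\]
We write $[k]_t=(t^k-t^{-k})/(t-t^{-1})$ and $[k]=[k]_q$. The field $\KK$ is an algebraic closure of $\C(q)$. Foams and link homology have complex coefficients.

\section{Quantum groups and canonical bases}
\label{sec:QG}

Fix a Dynkin diagram $I$ of type ADE with Cartan matrix $(a_{ij})$. Let $\UU_t$ be the quantum group with parameter $t$, with bar involution $\psi$ and comultiplication
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We use $t=v$ in sections~\ref{sec:Ui}--\ref{sec:markov} and $t=q$ in section~\ref{sec:K0}. Scalars are always extended to $\Q(q)$, and integral forms to $\A$. Everything in this section is in \cite{Lu94}.

\subsection{Based modules}
Let $\B$ be the canonical basis of Lusztig's algebra $\mathbf f$, whose generators are $\theta_i$. Let $\hgt b$ be the degree of $b\in\B$, and $b^\pm$ its images in $\UU_t^\pm$. For a dominant weight $\la$ with coordinates $\la_i$, the simple module with highest weight vector $\eta_\la$ is
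\begin{equation}\label{eq:L}
L(\la)\cong\UU_t^-\Big/\sum_i\UU_t^-F_i^{\la_i+1}.
\end{equation}
The nonzero vectors $b^-\eta_\la$ make it a based module. All based modules $M$ below are finite-dimensional, and $\aA M$ is the $\A$-span of the basis. By \cite[25.1.2]{Lu94}, the homomorphism $\kappa:L(\nu+\la)\to L(\nu)\otimes L(\la)$ with $\eta_{\nu+\la}\mapsto\eta_\nu\otimes\eta_\la$ satisfies
\begin{equation}\label{eq:kappa}
\kappa(b^-\eta_{\nu+\la})\in\eta_\nu\otimes b^-\eta_\la+\sum_{b_1\ne1,\ b_2}\Z[t^{-1}]\,b_1^-\eta_\nu\otimes b_2^-\eta_\la .
\end{equation}

\subsection{The modified form}
\label{subsec:mod}
Let ${}^\omega L(\la)$ be the simple module with lowest weight vector $\xi_{-\la}$. An element $u\in\UUdot_t1_\zeta$ is integral if $u(\xi_{-\la}\otimes\eta_{\la+\zeta})$ is integral for all $\la\gg0$. The canonical basis element $b\diamondsuit b'$ of $\UUdot_t1_0$ is the unique bar-invariant $u$ such that, for $\la\gg0$,
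\[
u(\xi_{-\la}\otimes\eta_\la)\in b^+\xi_{-\la}\otimes b'^-\eta_\la+\sum_{b_1,b_2}t^{-1}\Z[t^{-1}]\,b_1^+\xi_{-\la}\otimes b_2^-\eta_\la .
\]
It equals $b^+b'^-1_0$ plus terms of smaller height. The involution $\omega$ exchanging $E_i$ and $F_i$ sends it to $b'\diamondsuit b$. See \cite[25.2, 26.3]{Lu94}.

We need one fact in rank one \cite[25.3]{Lu94}. Suppose $F_ix=0$, $E_iy=0$, $K_ix=t^{-a}x$ and $K_iy=t^{a'}y$, where $a'\ge a\ge k$. Then
\begin{equation}\label{eq:rankone}
F_i^{(k)}E_i^{(k)}(x\otimes y)\in E_i^{(k)}x\otimes F_i^{(k)}y+\sum_{l<k}t^{-1}\Z[t^{-1}]\,E_i^{(l)}x\otimes F_i^{(l)}y .
\end{equation}

\section{The $\imath$quantum group $\UUi$}
\label{sec:Ui}

Put $\UU=\UU_v$. The split $\imath$quantum group $\UUi\subset\UU$ is generated by the elements $B_i=F_i+v^{-1}E_iK_i^{-1}$. They satisfy $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. By \cite[\S\S6--7]{Ko14}, the defining relations of $\UUi$ are
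\begin{equation}\label{eq:serre}
\begin{aligned}
B_iB_j&=B_jB_i&&(a_{ij}=0),\\
B_i^2B_j-[2]_vB_iB_jB_i+B_jB_i^2&=B_j&&(a_{ij}=-1),
\end{aligned}
\end{equation}
and the filtration by degree in the $B_i$ has $\operatorname{gr}\UUi\cong\UU^-$, with $B_i\mapsto F_i$. The bar involution $\ipsi$ of $\UUi$ fixes each $B_i$ and inverts $q$.

\subsection{The nonclassical $\imath$-divided powers}
Set
\[
z_k=-qv^k,\qquad c_k=\frac{z_k-z_k^{-1}}{v-v^{-1}}=(-1)^k\frac{[2k+1]}{[2]} .
\]
Since $(2-[2]_v)c_0^2=1$, there is a character $\epsilon$ of $\UUi$ with $\epsilon(B_i)=c_0$ for all $i$. Let $\NN$ be the corresponding module. For a $\UU$-module $M$ we identify the $\UUi$-module $M^\NN:=\NN\otimes M$ with $M$ as a vector space. Then $B_i$ acts by
\begin{equation}\label{eq:action}
F_i+v^{-1}E_iK_i^{-1}+c_0K_i^{-1}.
\end{equation}
In \cite{BER26} the factor $\NN$ is written on the right, which amounts to using the opposite comultiplication.

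\begin{definition}[cf.\ \cite{BER24}]
The \emph{nonclassical $\imath$-divided powers} are
\[
X_i^{(k)}=p_k(B_i),\qquad\text{where}\quad p_k(y)=\frac1{[k]_v^!}\prod_{j=0}^{k-1}(y-c_j).
\]
We write $X_i=X_i^{(1)}$. Let $\aA\UUi$ be the $\A$-algebra generated by all $X_i^{(k)}$.
\end{definition}

These elements are fixed by $\ipsi$. With $\gamma_k=c_k-c_0$, they are determined by the recursion
\begin{equation}\label{eq:rec}
X_i^{(k)}X_i=\gamma_kX_i^{(k)}+[k+1]_vX_i^{(k+1)} .
\end{equation}
This is the recursion of \cite{BER24,BER26}, because $\gamma_k=(-1)^k([2k]-[2k-2]+\dots\pm[2])$ and $[k+1]_v=(-1)^k[k+1]_{q^2}$. In particular $X_i^2=-[2]X_i-(q^2+q^{-2})X_i^{(2)}$. Substituting $B_i=X_i+c_0$ and dividing by $q^2+q^{-2}$ turns the second relation in \eqref{eq:serre} into the equivalent relation
\begin{equation}\label{eq:serreX}
X_iX_jX_i=X_i^{(2)}X_j+X_jX_i^{(2)}+[2]X_i^{(2)}+X_i .
\end{equation}

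\subsection{Integrality of the divided powers}

\begin{lem}\label{lem:matrix}
Let $T=\begin{pmatrix}v^{-1}y&1\\1&vy\end{pmatrix}$ and $p_{-1}=0$. For $k\ge0$,
\[
p_k(T)=p_k(y)\begin{pmatrix}v^{-k}&0\\0&v^k\end{pmatrix}+p_{k-1}(y)\begin{pmatrix}z_{k-1}^{-1}&1\\1&z_{k-1}\end{pmatrix}.
\]
\end{lem}

\begin{proof}
The case $k=0$ is clear. For the inductive step we multiply the right-hand side on the left by $T-c_k$ and use $yp_k=[k+1]_vp_{k+1}+c_kp_k$. The definitions give
\[
c_k=vc_{k-1}+z_{k-1}^{-1}=v^{-1}c_{k-1}+z_{k-1},\qquad
v^{-k}(v^{-1}-1)c_k=([k+1]_v-[k]_v)z_k^{-1}.
\]
Hence the lower left entry of the product is
\[
(v^{-k}+v[k]_v)p_k+(z_{k-1}^{-1}+vc_{k-1}-c_k)p_{k-1}=[k+1]_v\,p_k,
\]
and the upper left entry is
\begin{multline*}
v^{-k-1}[k+1]_vp_{k+1}+\big(v^{-k}(v^{-1}-1)c_k+[k]_vz_k^{-1}\big)p_k\\
+\big(1+z_{k-1}^{-1}(v^{-1}c_{k-1}-c_k)\big)p_{k-1}
=[k+1]_v\big(v^{-k-1}p_{k+1}+z_k^{-1}p_k\big).
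\end{multline*}
The second column follows by inverting $q$ and exchanging the two basis vectors.
\end{proof}

\begin{prop}\label{prop:DP}
Let $M$ be a based $\UU$-module, and let $\UUi$ act on $M^\NN$.
\begin{enumerate}
\item Each $X_i^{(k)}$ preserves $\aA M$.
\item If $w\in M$ has weight $\mu$, then $X_i^{(k)}w-F_i^{(k)}w$ is a sum of vectors of weights $\mu-l\alpha_i$ with $l<k$.
\item In $L(\la)^\NN$ we have $X_i^{(\la_i+1)}\eta_\la=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) follows from \eqref{eq:action}. For the other parts we first work in rank one, with $V=L(1)$. If $N$ is a $\UUi$-module, then $B$ acts on $N\otimes V$ by the matrix $T$, where $y$ is the action of $B$ on $N$. On $\NN$ the element $X^{(k)}$ acts by $\delta_{k,0}$. By Lemma~\ref{lem:matrix} and induction on $r$, every $X^{(k)}$ therefore preserves the standard lattice of $\NN\otimes V^{\otimes r}$, and acts by zero if $k>r$. Since $L(r)\subset V^{\otimes r}$, this gives (3).

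The lattice $\aA L(a)$ is an $\A$-module direct summand of $\aA V^{\otimes a}$, and ${}^\omega L(a)\cong L(a)$ as based modules. Let $u\in\UU$ be obtained by evaluating $p_k$ at \eqref{eq:action}. We conclude that $u$ preserves the lattice of ${}^\omega L(a)\otimes L(a')$ for all $a,a'$. By \S\ref{subsec:mod}, $u1_\zeta$ is integral for every $\zeta$. So on each weight space $u$ acts as an $\A$-linear combination of products of divided powers of $E$ and $F$. This proves (1) in any rank.
\end{proof}

\section{Integrality of the quasi-$K$-matrix}
\label{sec:int}

\subsection{Generation by divided powers}
For a monomial $\theta=\theta_{i_1}^{(k_1)}\cdots\theta_{i_r}^{(k_r)}$ put $X_\theta=X_{i_1}^{(k_1)}\cdots X_{i_r}^{(k_r)}$. For each $b\in\B$ choose an expression $b=\sum_\theta r_{b\theta}(t)\theta$ in monomials of the same weight as $b$, with $r_{b\theta}\in\Z[t,t^{-1}]$. Define
\begin{equation}\label{eq:ub}
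u_b=\sum_\theta r_{b\theta}(v)X_\theta\in\aA\UUi .
\end{equation}
Proposition~\ref{prop:DP} gives, in $L(\la)^\NN$,
\begin{equation}\label{eq:lead}
u_b\eta_\la\in b^-\eta_\la+\sum_{\hgt b'<\hgt b}\A\,b'^-\eta_\la .
\end{equation}

\begin{prop}\label{prop:gen}
Let $\la$ be dominant.
\begin{enumerate}
\item In $L(\la)^\NN$ we have $\aA\UUi\eta_\la=\aA L(\la)$.
\item The map $u\mapsto u\eta_\la$ induces $\UUi\big/\sum_i\UUi X_i^{(\la_i+1)}\cong L(\la)^\NN$.
\item The $u_b$ form a $\Q(q)$-basis of $\UUi$ and an $\A$-basis of $\aA\UUi$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:lead} by induction on height. The map in (2) is well defined by Proposition~\ref{prop:DP}(3), and is onto by (1). The associated graded of the left ideal contains $\sum_i\UU^-F_i^{\la_i+1}$. By \eqref{eq:L} the quotient has dimension at most $\dim L(\la)$, which proves (2).

The symbol of $u_b$ in $\operatorname{gr}\UUi$ is $b^-$, so the $u_b$ form a basis of $\UUi$. If $u=\sum a_bu_b$ lies in $\aA\UUi$, then $u\eta_\la$ is integral for every $\la$. Taking $\la\gg0$ in \eqref{eq:lead}, we get $a_b\in\A$ by descending induction on height.
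\end{proof}

\subsection{The nonclassical quasi-$K$-matrix}
We recall the quasi-$\mathcal R$-matrix of $\UUi$ from \cite{BW18a,Ko20}; see also \cite[\S6.1]{Ch21}. It is a formal sum $\Theta^\imath=\sum_\mu\Theta^\imath_\mu$, with $\Theta^\imath_\mu\in\UUi\otimes\UU^+_\mu$ and $\Theta_0^\imath=1\otimes1$, such that
\[
\Delta(\ipsi(u))\,\Theta^\imath=\Theta^\imath\,(\ipsi\otimes\psi)\Delta(u)\qquad(u\in\UUi).
\]
Define $\Upsilon=\sum_\mu\Upsilon_\mu=(\epsilon\otimes1)(\Theta^\imath)$. On a based module $M$ with bar involution $\psi$, put $\ipsi=\Upsilon\circ\psi$. The character $\epsilon$ commutes with the bar involutions, so
\begin{equation}\label{eq:compat}
\ipsi(uw)=\ipsi(u)\ipsi(w)\qquad(u\in\UUi,\ w\in M^\NN).
\end{equation}

\begin{prop}\label{prop:Ups}
We have $\Upsilon_\mu\in\aA\UU^+$ for all $\mu$. For every based module $M$, the map $\ipsi$ is an involution preserving $\aA M$.
\end{prop}

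\begin{proof}
On $L(\la)^\NN$ we have $\ipsi(u\eta_\la)=\ipsi(u)\eta_\la$. By Proposition~\ref{prop:gen}(1), $\ipsi$ is an involution there and preserves $\aA L(\la)$. As this holds for all $\la$, we get $\Upsilon\psi(\Upsilon)=1$. Moreover $\Upsilon=\ipsi\circ\psi$ preserves $\aA L(\la)$. Applying it to the lowest canonical basis vector, with $\la\gg0$, shows that $\Upsilon_\mu$ is integral. The statement for $M$ follows.
\end{proof}

\section{$\imath$Canonical bases on modules and on $\UUi$}
\label{sec:CB}

\subsection{Bases of modules}

\begin{thm}\label{thm:CBmod}
Let $(M,B)$ be a based $\UU$-module, and let $\mathcal L$ be the $\Z[q^{-1}]$-span of $B$. For each $b\in B$ there is a unique $\ipsi$-invariant element $b^\imath\in b+q^{-1}\mathcal L$ of $M^\NN$. The difference $b^\imath-b$ involves only weights higher than that of $b$. The $b^\imath$ form a $\Z[q^{-1}]$-basis of $\mathcal L$ and an $\A$-basis of the $\aA\UUi$-module $\aA M$.
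\end{thm}

\begin{proof}
By Proposition~\ref{prop:Ups}, $\ipsi$ is an involution, and $\ipsi(b)-b$ is an $\A$-linear combination of basis elements of higher weight. Now \cite[Lemma~24.2.1]{Lu94} provides unitriangular invariant elements $b^\imath$. Expanding in them shows that an invariant element of $q^{-1}\mathcal L$ is zero, which gives uniqueness.
\end{proof}

For $b\in\B$ we write $b^\imath_\la=(b^-\eta_\la)^\imath\in L(\la)^\NN$, with $b^\imath_\la=0$ if $b^-\eta_\la=0$.

\subsection{Stability}
The polynomial $p_k$ divides $p_l$ for $k\le l$. So Proposition~\ref{prop:gen}(2) gives homomorphisms
\[
\pi_{\nu,\la}:L(\nu+\la)^\NN\longrightarrow L(\la)^\NN,\qquad\eta_{\nu+\la}\mapsto\eta_\la .
\]
They commute with $\ipsi$ by \eqref{eq:compat}, and they preserve $\A$-forms by Proposition~\ref{prop:gen}(1). We regard $f_\nu=\pi_{\nu,0}$ as a linear functional.

\begin{lem}\label{lem:functional}
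If $b\ne1$, then $f_\nu(b^-\eta_\nu)\in q^{-1}\Z[q^{-1}]$.
\end{lem}

\begin{proof}
Let $\mathbf A\subset\Q(q)$ be the local ring at $q=\infty$. Suppose $E_iw=0$ and $K_iw=v^rw$. Put $a_k=f_\nu(F_i^{(k)}w)$ and $a_{-1}=0$. Since $f_\nu B_i=c_0f_\nu$, formula \eqref{eq:action} gives
\[
-a_{k+1}=\frac{v^{2k-r-1}[r-k+1]_v}{[k+1]_v}\,a_{k-1}+\frac{c_0(v^{2k-r}-1)}{[k+1]_v}\,a_k\qquad(0\le k<r).
\]
Both fractions lie in $q^{-1}\mathbf A$. Hence $a_k\in q^{-1}\mathbf Aa_0$ for $k\ge1$.

The crystal lattice of $L(\nu)$ is generated from $\eta_\nu$ by the Kashiwara operators, and is compatible with the decomposition into $i$-strings \cite{Ka91}. Each of its weight spaces other than the highest is therefore spanned over $\mathbf A$ by vectors $F_i^{(k)}w$, where $k\ge1$, $E_iw=0$, and $w$ lies in the lattice. By induction on height, $f_\nu$ maps these weight spaces into $q^{-1}\mathbf A$. Finally, $\A\cap q^{-1}\mathbf A=q^{-1}\Z[q^{-1}]$.
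\end{proof}

\begin{prop}\label{prop:stable}
We have $\pi_{\nu,\la}(b^\imath_{\nu+\la})=b^\imath_\la$ for all $b\in\B$ and all dominant $\nu,\la$.
\end{prop}

\begin{proof}
We have $(L(\nu)\otimes L(\la))^\NN=L(\nu)^\NN\otimes L(\la)$. The $\UUi$-homomorphisms $\pi_{\nu,\la}$ and $(f_\nu\otimes1)\kappa$ agree on the generator, so they are equal. By \eqref{eq:kappa} and Lemma~\ref{lem:functional},
\[
\pi_{\nu,\la}(b^-\eta_{\nu+\la})\in b^-\eta_\la+q^{-1}\mathcal L\qquad(b\in\B).
\]
Thus $\pi_{\nu,\la}(b^\imath_{\nu+\la})-b^\imath_\la$ is an invariant element of $q^{-1}\mathcal L$, and it vanishes.
\end{proof}

\begin{thm}\label{thm:CBalg}
For each $b\in\B$ there is a unique $b^\imath\in\UUi$ such that $b^\imath\eta_\la=b^\imath_\la$ for every dominant $\la$. These elements are $\ipsi$-invariant and form an $\A$-basis of $\aA\UUi$. Moreover $(\theta_i^{(k)})^\imath=X_i^{(k)}$.
\end{thm}

\begin{proof}
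Let $h=\hgt b$, and choose $\la$ with all $\la_i\ge h$. By \eqref{eq:lead}, the map $u\mapsto u\eta_\la$ is a bijection from $\sum_{\hgt b'\le h}\A u_{b'}$ onto $\sum_{\hgt b'\le h}\A b'^-\eta_\la$. Let $b^\imath$ be the preimage of $b^\imath_\la$. By Proposition~\ref{prop:stable} it does not change when $\la$ increases, and it has the required image for every dominant weight.

An element of $\UUi$ killing every $\eta_\la$ is zero by \eqref{eq:lead}. This gives uniqueness and bar invariance. Also $b^\imath\in u_b+\sum_{\hgt b'<h}\A u_{b'}$, so we have an $\A$-basis.

Finally, by Theorem~\ref{thm:CBmod} the vector $(\theta_i^{(k)})^\imath_\la$ lies in the $i$-string through $\eta_\la$. So $(\theta_i^{(k)})^\imath$ is a polynomial in $B_i$ with the same leading term as $p_k$. For $k\ge1$ it kills $\eta_\la$ when $\la_i=k-1$. Then $(\theta_i^{(k)})^\imath-X_i^{(k)}$ is a polynomial of degree less than $k$ killing this vector, so it is zero.
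\end{proof}

Theorems~\ref{thm:CBmod} and \ref{thm:CBalg} prove (III). The role of the modified form is played by the unital algebra $\aA\UUi$. No idempotents are needed, since $X_i^{(k)}$ does not depend on the parity of a weight.

\section{Markov traces on the spin tower}
\label{sec:markov}

From now on $I$ has type $A_{m-1}$. For $m\ge1$ and $n\ge0$, let $A_m^n$ be the quotient of $\KK\otimes\UUi$ by the two-sided ideal generated by all $X_i^{(n+1)}$. In particular $A_1^n=A_m^0=\KK$. There are homomorphisms $A_m^n\to A_{m+1}^n$ and $A_m^n\to A_m^{n-1}$ fixing the generators. They respect the elements
\[
\sigma_i=\sum_{k\ge0}q^{-k}X_i^{(k)}.
\]

\subsection{The commutant of the spin module}
Let $n\ge1$ and let $S$ be the spin module of $U_q(\so_{2n+1})$ over $\KK$. It is self-dual. The set $\Lambda_m$ of highest weights in $S^{\otimes m}$ consists of the sequences $\frac m2\ge\la_1\ge\dots\ge\la_n\ge0$ in $\frac m2+\Z$. We quote the following results of \cite{We20} and \cite[\S4]{BER24}.
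\begin{enumerate}
\item[(S1)] There is $\mathsf X\in\End(S\otimes S)$ such that $X_i\mapsto1^{\otimes(i-1)}\otimes\mathsf X\otimes1^{\otimes(m-i-1)}$ defines a surjection $A_m^n\to\End(S^{\otimes m})$.
\item[(S2)] The image of $X_1^{(n)}$ in $\End(S\otimes S)$ factors through the trivial module.
\item[(S3)] The braiding $R$ of $S\otimes S$ is the image of $q^{n/2}\sigma_1$. It has $n+1$ distinct eigenvalues.
\end{enumerate}
Here and below, endomorphisms are those of $U_q(\so_{2n+1})$-modules. The next presentation is closely related to the main theorem of \cite{BER26}, and we claim no novelty for it. Proposition~\ref{prop:gen} gives a short proof.

\begin{prop}\label{prop:pres}
The map $A_m^n\to\End(S^{\otimes m})$ is an isomorphism.
\end{prop}

\begin{proof}
For $m\le2$ this follows from (S1) and (S3). Let $m\ge3$. By Proposition~\ref{prop:gen}(2), the left module $A_m^n$ is a quotient of $\KK\otimes L(\la)^\NN$, where $\la_i=n$ for all $i$. So $A_m^n$ is finite-dimensional.

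We apply the classification in \cite{IK05}, through an abstract field isomorphism $\KK\cong\C$. In our normalization it says the following. Finite-dimensional $\KK\otimes\UUi$-modules are completely reducible. On a classical simple module, the eigenvalues of $B_1$ have the form $[j]_v$ with $j\in\frac12\Z$. Up to the sign changes $B_i\mapsto\pm B_i$, the nonclassical simple modules are indexed by sequences $\mu_1\ge\dots\ge\mu_{\lfloor m/2\rfloor}\ge\frac12$ in $\frac12+\Z$, and on such a module one of $\pm c_{\mu_1-1/2}$ is an eigenvalue of $B_1$.

On an $A_m^n$-module, every $B_i$ has its eigenvalues among $c_0,\dots,c_n$. No $c_k$ equals any $[j]_v$ or any $-c_l$. Hence $A_m^n$ is semisimple, with at most one simple module for each sequence $\mu$ with $\mu_1\le n+\frac12$, and no others. There are $\binom{n+\lfloor m/2\rfloor}{n}=|\Lambda_m|$ such sequences. The surjection in (S1) therefore kills no simple factor.
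\end{proof}

Let $\Tr_m^n$ be the quantum trace on $A_m^n$, for the standard ribbon structure. For $n=0$ let it be the identity of $\KK$. It is a nondegenerate trace. The twist of $S$ is $q^{n^2+n/2}$, so for $x\in A_m^n$ we have
\begin{equation}\label{eq:qtr}
\Tr_{m+1}^n(x\sigma_m^{\pm1})=q^{\pm n^2}\Tr_m^n(x),\qquad\Tr_m^n(1)=d_n^m,\qquad d_n=\prod_{j=1}^n(q^{2j-1}+q^{1-2j}).
\end{equation}
For $r\le n$ we pull $\Tr_m^r$ back to $A_m^n$.

\subsection{Classification}
We first impose only the positive Markov move. The proof separates the ideal coming from $S^{\otimes(m-2)}$ from the quotient by it, as in Jones's basic construction \cite{Jo83}.

\begin{thm}\label{thm:markov}
Let $\phi_m:A_m^n\to\KK$, for $m\ge1$, be traces such that $\phi_{m+1}(x\sigma_m)=\phi_m(x)$ for all $x\in A_m^n$. Then there are constants $C_0,\dots,C_n$ with
\[
\phi_m=\sum_{r=0}^nC_r\,q^{-r^2m}\Tr_m^r\qquad\text{for all }m .
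\]
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $n\ge1$ and write $\Tr$ for quantum traces of $U_q(\so_{2n+1})$-modules. We have $\phi_m(x)=\Tr(Z_mx)$ for a central element $Z_m\in\End(S^{\otimes m})$. Let $Z_m(\la)$ be its value on the isotypic component of the simple module $V_\la$.

We claim that if $m\ge2$, $\la\in\Lambda_{m-2}$ and $V_\mu\subset V_\la\otimes S$, then
\begin{equation}\label{eq:claim}
Z_{m+1}(\mu)=q^{-n^2}Z_m(\la).
\end{equation}
Put $V=V_\la$. Let $W\in\End(V\otimes S)$ act on each $V_\mu$ by the difference of the two sides of \eqref{eq:claim}. Since $\la\in\Lambda_{m-2}$, the module $Y=V\otimes S^*$ is a direct summand of $S^{\otimes(m-1)}$. Given morphisms $p:Y\otimes S\to V$ and $s:V\to Y\otimes S$, we may therefore regard $x=sp$ as an element of $\End(S^{\otimes m})$. It satisfies
\[
\Tr(Z_{m+1}x\sigma_m)=\phi_m(x)=Z_m(\la)\Tr(x)=q^{-n^2}Z_m(\la)\Tr(x\sigma_m).
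\]
In other words,
\begin{equation}\label{eq:Wzero}
\Tr\big((s\otimes1_S)\,W\,(p\otimes1_S)\,(1_Y\otimes R)\big)=0 .
\end{equation}

Let $\mathrm{ev}:S^*\otimes S\to\KK$ and $\mathrm{coev}:\KK\to S^*\otimes S$ be the duality morphisms. Take $p=1_V\otimes\mathrm{ev}$ and $s=(g\otimes1_S)(1_V\otimes\mathrm{coev})$, with $g\in\End(Y)$ arbitrary. Then \eqref{eq:Wzero} reads $\Tr(gW')=0$, where $W'\in\End(Y)$ is the partial quantum trace, over the last two factors, of
\[
(1_V\otimes\mathrm{coev}\otimes1_S)\,W\,(1_V\otimes\mathrm{ev}\otimes1_S)\,(1_Y\otimes R).
\]
Hence $W'=0$. In the diagram of $W'$, the upper $S$-leg of $W$ is bent to the bottom and the lower $S$-leg to the top. Both stay to the right of the $V$-strand, and they cross each other once. So under the duality isomorphisms
\[
\End(V\otimes S)\cong\Hom(V,V\otimes S\otimes S^*),\qquad\End(Y)\cong\Hom(V,V\otimes S^*\otimes S),
\]
the map $W\mapsto W'$ is, up to a nonzero scalar, composition with a braiding isomorphism $S\otimes S^*\to S^*\otimes S$. Thus $W=0$, which proves \eqref{eq:claim}.

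Every $\la\in\Lambda_{m-2}$ is reached from the trivial weight by tensoring $m-2$ times with $S$. So \eqref{eq:claim} gives a constant $C_n$ with $Z_m(\la)=C_nq^{-n^2m}$ for all $m\ge2$ and $\la\in\Lambda_{m-2}$. By (S2), the ideal generated by the $X_i^{(n)}$ lies in the blocks indexed by $\Lambda_{m-2}$. The traces $\phi_m-C_nq^{-n^2m}\Tr_m^n$ vanish on this ideal, and so descend to $A_m^{n-1}$. By \eqref{eq:qtr} they satisfy the hypothesis of the theorem there. The inductive hypothesis completes the proof.
\end{proof}

\begin{cor}\label{cor:markov}
Let $\phi_m:A_m^n\to\KK$ be traces, not all zero. Suppose that $\phi_{m+1}(x\sigma_m^{\pm1})=\zeta_\pm\phi_m(x)$ for all $m$ and all $x\in A_m^n$, where $\zeta_\pm\in\KK^\times$. Then there are $C\in\KK^\times$ and $0\le r\le n$ such that
\[
\phi_m=C\,(\zeta_+q^{-r^2})^m\Tr_m^r\qquad\text{for all }m.
\]
\end{cor}

\begin{proof}
Replacing $\phi_m$ by $\zeta_+^{-m}\phi_m$, we may assume $\zeta_+=1$. Consider the operator $D$ on families of functionals given by $(D\phi)_m(x)=\phi_{m+1}(x\sigma_m^{-1})$. The family $(q^{-r^2m}\Tr_m^r)_m$ is an eigenvector with eigenvalue $q^{-2r^2}$, and these eigenvalues are distinct. Since $\phi$ is also an eigenvector, only one $C_r$ in Theorem~\ref{thm:markov} is nonzero.
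\end{proof}

\section{The equivariant Grothendieck ring}
\label{sec:K0}

\subsection{Definitions and background}
\label{subsec:foam}
Fix $n\ge1$. Consider the quotient of categorified quantum $\mathfrak{gl}_m$ which describes $\mathfrak{gl}_{2n}$ foams \cite{KL10,QR16}. Let $\mathcal C_m$ be the Karoubi envelope of the endomorphism category of the weight $(n,\dots,n)$. It is a graded Krull--Schmidt monoidal category, with unit $\one$. We write $\Hom=\bigoplus_d\Hom^d$ for its graded morphism spaces, which are finite-dimensional.

Every word of weight zero in the $E_i^{(k)}$ and $F_i^{(k)}$ gives both an object of $\mathcal C_m$ and an element of $1_0\UUdot_q1_0$. For the word $F_i^{(k)}E_i^{(k)}$ we call these $\XX_i^{(k)}$ and $\chi_i^{(k)}$, and we omit the superscript when $k=1$. We use three known facts. The first is Webster's theorem \cite{Web15}, passed to the quotient. For the other two see \cite{KL10,QR16}.
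\begin{enumerate}
\item[(F1)] There are objects $P_{b,b'}$, for $b,b'\in\B$ of equal weight, such that each word decomposes into their shifts according to its expansion in the basis $b\diamondsuit b'$. The nonzero $P_{b,b'}$ represent the indecomposable objects up to shift, without repetition. The only morphisms of degree $\le0$ between them are the multiples of identities.
\item[(F2)] The object $\XX_i^{(k)}$ is nonzero exactly when $k\le n$. The Grothendieck ring acts on $(\Lambda_q^n\C^{2n})^{\otimes m}$. Here $\XX_i$ acts by a nonzero operator on the factors $i,i+1$, and $\XX_i^{(n)}$ acts by a nonzero multiple of the projection of these two factors onto their trivial summand.
\item[(F3)] Let $H=H^*(\mathrm{Gr}(n,2n))$. Then $\End(\one)=H^{\otimes m}$. For words $M,N$ in the single color $i$,
\[
\Hom_{\mathcal C_m}(M,N)=H^{\otimes(i-1)}\otimes\Hom_{\mathcal C_2}(M,N)\otimes H^{\otimes(m-i-1)}.
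\]
The adjunction maps $\cp_j:\XX_j\to\one$ and $\cu_j:\one\to\XX_j$ span $\Hom^1(\XX_j,\one)$ and $\Hom^1(\one,\XX_j)$. The bubble $\cp_j\circ\cu_j$ is $\pm h_j\pm h_{j+1}$, where $h_l$ is the hyperplane class in the $l$-th factor $H$.
\end{enumerate}

From \cite{BER24} we take the following properties of $\tau$; see also the summary in \cite[\S1.1]{BER26}.
\begin{enumerate}
\item[(T1)] $\tau$ is a graded monoidal autoequivalence of $\mathcal C_m$ which exchanges $E_i$ and $F_i$ in every word. It is an involution on the monoidal subcategory generated by the words $F_i^{(k)}E_i^{(k)}$ and $E_i^{(k)}F_i^{(k)}$.
\end{enumerate}
Let $\mathcal B_m$ be the closure of this subcategory under sums, shifts and summands. Our proofs apply equally to any larger $\tau$-stable monoidal subcategory, closed under these operations, on which $\tau$ is an involution.

An \emph{equivariant object} is a pair $(M,\alpha)$, where $\alpha:M\to\tau M$ has degree zero and $\tau(\alpha)\alpha=1$. The space of all morphisms between two equivariant objects carries the involution $f\mapsto\alpha'^{-1}\tau(f)\alpha$. We call the eigenvalue of an eigenvector its \emph{sign}. Signs multiply under composition and tensor product.

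Let $K_m^\tau$ be the split Grothendieck ring of equivariant objects, modulo the relations $[M,-\alpha]=-[M,\alpha]$ and modulo torsion. This is a form of Lusztig's folding construction \cite[Chapters~11--12]{Lu94}. It is a free $\A$-module on the $\tau$-fixed indecomposables $P$, each with a chosen equivariant structure. The coefficient of $[P]$ in $[M,\alpha]$ is the graded trace of the induced involution on the multiplicity space of $P$ in $M$. In particular, it is congruent modulo $2$ to the graded multiplicity.
\begin{enumerate}
\item[(T2)] The $\XX_i^{(k)}$ have equivariant structures whose classes $x_i^{(k)}\in K_m^\tau$ satisfy the recursion \eqref{eq:rec}.
\end{enumerate}

By (F1), (T1) and \S\ref{subsec:mod}, we have $\tau P_{b,b'}\cong P_{b',b}$. The $\tau$-fixed indecomposables of $\mathcal C_m$ are thus the shifts of the nonzero $P_{b,b}$.

\subsection{The Serre relations}
Relation \eqref{eq:serreX} is due to \cite{BER24}. We need it in $K_m^\tau$ for all $n$, and we derive it from the properties above. For $|i-j|=1$ put $w_k=E_jF_i^{(k)}E_i^{(k)}F_j1_0$.

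\begin{lem}\label{lem:decomp}
In $\UUdot_q$ the following hold.
\begin{enumerate}
\item For $i\ne j$ we have $\chi_i^{(k)}\chi_j^{(l)}=b\diamondsuit b$, where $b=\theta_i^{(k)}\theta_j^{(l)}$.
\item For $|i-j|=1$ we have $w_k=\theta_j\theta_i^{(k)}\diamondsuit\theta_i^{(k)}\theta_j$. For $k\ge1$ this is not fixed by $\omega$.
\item For $|i-j|=1$ we have
\[
\chi_i\chi_j\chi_i=\chi_i^{(2)}\chi_j+\chi_j\chi_i^{(2)}+[2]\chi_i^{(2)}+\chi_i+(1+\omega)(w_1+w_2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The monomials $\theta_i^{(k)}\theta_j^{(l)}$ lie in $\B$, and the elements in (1) and (2) are bar-invariant. We apply them to $\xi\otimes\eta=\xi_{-\la}\otimes\eta_\la$ with $\la\gg0$, and use the criterion of \S\ref{subsec:mod}. Two applications of \eqref{eq:rankone} give (1). For (2), apply \eqref{eq:rankone} to $F_j(\xi\otimes\eta)=\xi\otimes F_j\eta$, and then use
\[
E_j\big(E_i^{(l)}\xi\otimes F_i^{(l)}F_j\eta\big)=E_jE_i^{(l)}\xi\otimes F_i^{(l)}F_j\eta+q^{-\la_j-l}[\la_j]\,E_i^{(l)}\xi\otimes F_i^{(l)}\eta .
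\]
The last coefficient lies in $q^{-1}\Z[q^{-1}]$.

For (3), the commutation and Serre relations give
\[
\chi_i\chi_j\chi_i=(F_i^{(2)}F_j+F_jF_i^{(2)})(E_i^{(2)}E_j+E_jE_i^{(2)})1_0+F_iF_jE_jE_i1_0 .
\]
Two of the five terms are $\chi_i^{(2)}\chi_j$ and $\chi_j\chi_i^{(2)}$. The other three are
\[
F_i^{(k)}F_jE_jE_i^{(k)}1_0=w_k+[k]\chi_i^{(k)}\quad(k=1,2),\qquad F_jF_i^{(2)}E_i^{(2)}E_j1_0=\omega(w_2+w_1).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cap}
The morphisms $\cp_j$ and $\cu_j$ have sign $-1$.
\end{lem}

\begin{proof}
They are eigenvectors by (F3). In rank one we have
\begin{equation}\label{eq:square}
\XX_j\XX_j\cong[2]\XX_j\oplus[2]^2\XX_j^{(2)},\qquad x_j^2=-[2]x_j-(q^2+q^{-2})x_j^{(2)} .
\end{equation}
So the involution acts by $-1$ on the multiplicity space of $\XX_j$. By the adjunction identities, $\cp_j\otimes1:\XX_j\XX_j\to\XX_j$ is split surjective and $\cu_j\otimes1$ is split injective. Each therefore induces a nonzero map on multiplicity spaces, and has sign $-1$.
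\end{proof}

\begin{prop}\label{prop:Phi}
There is an algebra homomorphism $\Phi:A_m^n\to\KK\otimes_\A K_m^\tau$ with $\Phi(X_i^{(k)})=x_i^{(k)}$.
\end{prop}

\begin{proof}
Fix $i\ne j$, and write $x=x_i$, $x^{(k)}=x_i^{(k)}$ and $y=x_j$. By (T2) and (F2), we have $x^{(k)}=p_k(x+c_0)$ and $x^{(n+1)}=0$. It remains to check \eqref{eq:serre}.

Let $e_0,\dots,e_n$ be the spectral idempotents of $x$, for the eigenvalues $\gamma_0=0,\gamma_1,\dots,\gamma_n$. Then $e_n$ is a nonzero multiple of $x^{(n)}$. Also $x^{(2)}e_k=\delta_ke_k$, where $\delta_k=\gamma_k(\gamma_k-\gamma_1)/[2]_v$. We have $\delta_0=\delta_1=0$, and the leading terms in $q$ are
\begin{equation}\label{eq:degrees}
\gamma_k=(-1)^kq^{2k-1}+\cdots\quad(k\ge1),\qquad\delta_k=-q^{4k-4}+\cdots\quad(k\ge2).
\end{equation}

Suppose $|i-j|>1$. By Lemma~\ref{lem:decomp}(1), the object $\XX_i\XX_j\cong\XX_j\XX_i$ is indecomposable or zero, so $xy=\pm yx$. If the sign is negative, then $(\gamma_k+\gamma_l)e_kye_l=0$ for all $k,l$. This forces $y=e_0ye_0$, so $xy=yx$ in either case.

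Now suppose $|i-j|=1$. Put $M=\XX_i\XX_j\XX_i$ and $N=\XX_i\XX_i$. By Lemma~\ref{lem:decomp}, each shift of a $\tau$-fixed indecomposable occurs at most once in $M$, and
\begin{equation}\label{eq:signs}
xyx=a\,x^{(2)}y+a'\,yx^{(2)}+(s\,q+s'q^{-1})x^{(2)}+d\,x
\end{equation}
with $a,a',s,s',d\in\{\pm1\}$. For $n=1$ we have $x^{(2)}=0$, and we set the first four signs equal to $1$. To obtain \eqref{eq:serreX} we show that all five signs are $1$.

\emph{The signs $a,a'$.} Let $n\ge2$ and suppose $a'=-1$. Multiplying \eqref{eq:signs} by $e_k$ on the left and by $e_n$ on the right shows that
\[
(\gamma_k\gamma_n-a\delta_k+\delta_n)\,e_kye_n
\]
is zero for $k<n$, and is a multiple of $e_n$ for $k=n$. By \eqref{eq:degrees}, the scalar in parentheses has leading term $-q^{4n-4}$ if $k\le n-2$, leading term $-2q^{4n-4}$ if $k=n-1$, and leading term $q^{4n-2}$ if $k=n$. It never vanishes, so $yx^{(n)}$ is a multiple of $x^{(n)}$.

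On the other hand, $\XX_j\XX_i^{(n)}$ is nonzero. Indeed, by (F2) its action is a cup--cap composed with a nonzero operator on an overlapping pair of factors, and the zigzag identity shows that this composite is nonzero. By Lemma~\ref{lem:decomp}(1) and (F1), it is a $\tau$-fixed indecomposable and is not a shift of $\XX_i^{(n)}$. This is a contradiction, so $a'=1$. Exchanging left and right gives $a=1$.

\emph{The signs $s,s',d$.} For $k=1,2$ consider
\[
g_k:\Hom^{-k}(N,\XX_i^{(k)})\longrightarrow\Hom^{1-k}(M,\XX_i^{(k)}),\qquad f\mapsto f\circ(1\otimes\cp_j\otimes1).
\]
This map reverses signs, by Lemma~\ref{lem:cap}. We claim that it is injective. Let $l$ be the element of $\{j,j+1\}$ outside $\{i,i+1\}$. Use (F3) to write $\Hom(N,\XX_i^{(k)})=H'\otimes H$, where $H$ belongs to strand $l$. By \eqref{eq:square} and (F1), this space vanishes in degrees below $-k$. So $f=f_0\otimes1$ for some $f_0\in H'$. By the formula for the bubble,
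\[
g_k(f)\circ(1\otimes\cu_j\otimes1)\in\pm f_0\otimes h_l+H'\otimes1 .
\]
This is nonzero if $f\ne0$, which proves the claim.

Let $k=2$ and $n\ge2$. By (F1), the source and target of $g_2$ are one-dimensional. Each is spanned by the projection onto an extreme shift of $\XX_i^{(2)}$. The source has sign $-1$ by \eqref{eq:square}, so the target has sign $1$. Thus one of $s,s'$ is $1$. The same argument, applied to morphisms out of $\XX_i^{(2)}$ with cups and caps exchanged, detects the opposite shift. Hence $s=s'=1$.

Let $k=1$. Put $G=\Hom^1(\XX_i^{(2)},\XX_i)$, and let $\varrho$ be the trace of the involution on $G$. By (F1), the source and target of $g_1$ are both isomorphic to $\C\oplus G$. The summand $\C$ comes from a copy of $\XX_i$, and $G$ comes from an extreme shift of $\XX_i^{(2)}$. So $g_1$ is bijective. The trace of the involution is $-1-\varrho$ on the source, by \eqref{eq:square}. It is $d+\varrho$ on the target, since $s=s'=1$. As $g_1$ reverses signs, $d=1$.
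\end{proof}

\subsection{Generation by divided powers}

\begin{prop}\label{prop:onto}
The homomorphism $\Phi$ is surjective.
\end{prop}

\begin{proof}
Let $\theta=\theta_{i_1}^{(k_1)}\cdots\theta_{i_r}^{(k_r)}=\sum_ba_{\theta b}(t)\,b$ have height $h$. Modulo terms of smaller height,
\[
\chi_{i_1}^{(k_1)}\cdots\chi_{i_r}^{(k_r)}\equiv\theta^+\theta^-1_0\equiv\sum_{b,b'}a_{\theta b}(q)\,a_{\theta b'}(q)\;b\diamondsuit b' .
\]
Let $\B_n$ be the finite set of $b$ with $P_{b,b}\ne0$, and let $b'\in\B_n$. The coefficient of $[P_{b',b'}]$ in $\Phi(X_\theta)$ is zero if $\hgt b'>h$. If $\hgt b'=h$, then modulo $2$ it is
\[
a_{\theta b'}(q)^2\equiv a_{\theta b'}(-q^2)=a_{\theta b'}(v).
\]
Now take the elements $u_b$ of \eqref{eq:ub}. Since $\sum_\theta r_{b\theta}a_{\theta b'}=\delta_{bb'}$, we obtain
\[
\Phi(u_b)\in[P_{b,b}]+\sum_{\hgt b'<\hgt b}\A\,[P_{b',b'}]+2K_m^\tau\qquad(b\in\B_n).
\]
In particular, each $P_{b,b}$ with $b\in\B_n$ occurs in a product of the $\XX_i^{(k)}$, and so lies in $\mathcal B_m$. The square matrix expressing these $\Phi(u_b)$ in the basis $[P_{b,b}]$ has determinant $1$ modulo $2$. It is therefore invertible over $\Q(q)$.
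\end{proof}

\section{Decategorification of spin link homology}
\label{sec:link}

To a braid $\beta$ on $m$ strands, \cite{BER24} attaches a bounded complex $C(\beta)$ of equivariant objects of $\mathcal B_m$. It is the tensor product of the equivariant Rickard complexes of the crossings. Let $\mathcal H^{i,j}(\beta)$ be the cohomology of $\Hom(\one,C(\beta))$, with its involution $\tau$. Up to normalization, this is the $\Lambda^n$-colored $\fsl_{2n}$ homology of the closure of $\beta$, and the eigenspaces of $\tau$ form spin link homology.

We normalize the complex of a positive crossing so that its term $\one$ is unshifted and has the trivial equivariant structure. A negative crossing is given the inverse complex. The following results of \cite{BER24} hold for every $n$.
\begin{enumerate}
\item[(T3)] The Euler characteristic in $K_m^\tau$ of the complex of the $i$-th positive crossing is $\sum_kq^{-k}x_i^{(k)}$.
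\item[(T4)] The pair $(\mathcal H(\beta),\tau)$ is invariant under conjugation of $\beta$. Each of the two Markov stabilizations changes it only by a fixed shift of the bigrading and a fixed sign on $\tau$.
\item[(T5)] On $\End(\one)=H^{\otimes m}$, the involution $\tau$ transposes the partitions indexing the Schubert classes in each factor. Its graded trace is therefore $\prod_{j=1}^n(1+q^{4j-2})^m=(q^{n^2}d_n)^m$.
\end{enumerate}

For an equivariant object $M$, let $\mathsf t_m(M)\in\A$ be the graded trace of the involution on $\Hom(\one,M)$. This defines an $\A$-linear functional on $K_m^\tau$, which we extend to $\KK\otimes K_m^\tau$.

\begin{prop}\label{prop:trace}
We have $\mathsf t_m\circ\Phi=q^{mn^2}\Tr_m^n$ on $A_m^n$.
\end{prop}

\begin{proof}
Put $\phi_m=\mathsf t_m\circ\Phi$. Let $\sigma(\beta)\in A_m^n$ be the image of $\beta$ under the homomorphism sending the Artin generators to the $\sigma_i$. By (T3),
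\begin{equation}\label{eq:euler}
\phi_m(\sigma(\beta))=\sum_{i,j}(-1)^iq^j\tr\big(\tau\mid\mathcal H^{i,j}(\beta)\big).
\end{equation}
By (S3), $X_i$ is a polynomial in $\sigma_i$, so the elements $\sigma(\beta)$ span $A_m^n$. Hence (T4) shows that the $\phi_m$ are traces satisfying the hypothesis of Corollary~\ref{cor:markov}, with $\zeta_\pm\in\pm q^\Z$. We get $\phi_m=C\zeta^m\Tr_m^r$ for some $r\le n$ and some $\zeta\in\pm q^\Z$.

Evaluating at $1$ and using (T5), we find $C(\zeta d_r)^m=(q^{n^2}d_n)^m$ for all $m\ge1$. So $C=1$ and $\zeta d_r=q^{n^2}d_n$. Since $\zeta$ is a signed power of $q$, this forces $r=n$ and $\zeta=q^{n^2}$.
\end{proof}

Let $e(\beta)$ be the exponent sum of $\beta$. Let $P_S(\beta)$ be the quantum trace of $\beta$ acting on $S^{\otimes m}$ through the braiding. It is the spin-colored $\so_{2n+1}$ Reshetikhin--Turaev invariant of the blackboard-framed closure of $\beta$.

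\begin{thm}\label{thm:link}
For every $n\ge1$ and every braid $\beta$ on $m$ strands,
\[
\sum_{i,j}(-1)^iq^j\tr\big(\tau\mid\mathcal H^{i,j}(\beta)\big)=q^{\,mn^2-n\,e(\beta)/2}\,P_S(\beta).
\]
Thus spin link homology categorifies the spin-colored $\so_{2n+1}$ link polynomial.
\end{thm}

\begin{proof}
By (S3), $\Tr_m^n(\sigma(\beta))=q^{-n\,e(\beta)/2}P_S(\beta)$. Combine this with \eqref{eq:euler} and Proposition~\ref{prop:trace}.
\end{proof}

Other normalizations of the crossing complexes, or of the ribbon structure, change the two sides only by signs and powers of $q^{1/2}$ determined by $m$ and $e(\beta)$.

\begin{thm}\label{thm:K0}
For all $m,n\ge1$ there is an algebra isomorphism
\[
\C(q)\otimes_\A K_m^\tau\;\cong\;\End_{U_q(\so_{2n+1})}(S^{\otimes m}),
\]
with $S$ taken over $\C(q)$, which sends the class of $\XX_i^{(k)}$ to the operator $X_i^{(k)}$. It identifies $\mathsf t_m$ with $q^{mn^2}$ times the quantum trace.
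\end{thm}

\begin{proof}
By Proposition~\ref{prop:trace}, the kernel of $\Phi$ is an ideal on which $\Tr_m^n$ vanishes. It is zero because $\Tr_m^n$ is nondegenerate. By Proposition~\ref{prop:onto}, $\Phi$ is then an isomorphism. Proposition~\ref{prop:pres} gives the result over $\KK$. Both $\Phi$ and the map in (S1) are defined over $\C(q)$, so they are isomorphisms over $\C(q)$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:onto} also works with $b^\imath$ in place of $u_b$, since the two families are unitriangularly related. So the $\imath$-canonical basis elements $b^\imath$ with $b\in\B_n$ give a basis of $\End(S^{\otimes m})$. We have not proved the stronger statement $\Phi(b^\imath)=\pm[P_{b,b}]$, except in rank one, where it follows from Theorem~\ref{thm:CBalg}.
\end{rem}

\end{document}
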